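\documentclass[12pt,a4paper]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\C}{\mathfrak C}
\newcommand{\EZ}{\mathbb E_0}
\newcommand{\cN}{\mathcal N}
\newcommand{\pp}{\mathfrak p}
\newcommand{\restr}{\mathord{\upharpoonright}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dcl}{dcl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{The complexity of strong types in an arbitrary language}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strong types, Galois groups, Glimm--Effros dichotomy, compact groups}
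\subjclass[2020]{03C45, 03E15, 03E17, 22C05}

\begin{document}

\begin{abstract}
Krupi\'nski, Pillay and Rzepecki proved a trichotomy for Borel strong types in countable theories, and conjectured what should replace non-smoothness when the language is uncountable. We prove their conjecture, over every model and for a larger class of relations, and we find the exact number of classes. Let $\C$ be a monster model of any theory, $p\in S(\emptyset)$, and $E$ a bounded, invariant equivalence relation on $p(\C)$ which is Borel, analytic, or just universally Baire. Let $\lambda$ be the least number of formulas whose truth values determine the $E$-class. Then there are three mutually exclusive possibilities:
\begin{enumerate}
\item $E$ is relatively definable, with finitely many classes;
\item $E$ is type-definable but not relatively definable, with exactly $2^\lambda$ classes;
\item $E$ admits a set-valued embedding of $\EZ$, and has exactly $2^\lambda$ classes.
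\end{enumerate}
The embedding can be made single-valued when the language, the tuple and the model have size less than $\pp$. It cannot in general for languages of size $2^{\aleph_0}$, so under Martin's axiom this range is optimal. We also extend the equivalence of smoothness and type-definability to all languages.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the descriptive set theory of spaces of strong types, in the situation where the type spaces involved need not be metrizable.

Let $E$ be a bounded, invariant equivalence relation on the set of realizations of a complete type over $\emptyset$. If $E$ is type-definable, its quotient is a compact Hausdorff space. If it is not, one expects the quotient to be complicated. Newelski \cite{Ne} showed that an $F_\sigma$ relation of the second kind has at least $2^{\aleph_0}$ classes. For countable theories, Krupi\'nski, Pillay and Solecki \cite{KPS} conjectured that Lascar equivalence is then even non-smooth. This was proved in \cite{KMS} and extended to orbital $F_\sigma$ relations in \cite{KM,KR16}. The general theorem is due to Krupi\'nski, Pillay and Rzepecki \cite{KPR}: in a countable theory, $E$ is smooth if and only if it is type-definable. It leads to a trichotomy for analytic $E$. Later, Krupi\'nski and Rzepecki \cite{KR20} presented the space of classes as a quotient of a compact Polish group, again for countable theories.

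Much less was known in an uncountable language. Theorem 5.1 of \cite{KPR} says that an analytic $E$ is relatively definable or has at least $2^{\aleph_0}$ classes. This does not distinguish the type-definable relations from the others. It also does not cover Borel relations, which in this setting need not be analytic. Conjecture 5.9 of \cite{KPR} proposes the missing distinction: if an analytic $E$ is not type-definable, then over some model $\EZ$ embeds into $E$ by a map whose values are closed sets of types. This was known for orbital $F_\sigma$ relations \cite{KMS,KM,KR16}. For general $F_\sigma$ relations a weaker conclusion, in which the values need not be disjoint, is Proposition 5.12 of \cite{KPR}. Rzepecki returns to the problem in \cite[Chapter 8]{Rz}, where the $F_\sigma$ assumption remains.

We remove countability from the whole trichotomy. Theorem~\ref{thm:embedding} proves the conjecture. It holds over \emph{every} small model, and for all universally Baire relations, so both for Borel and for analytic ones. Theorem~\ref{thm:smooth} shows that smoothness, suitably defined, is equivalent to type-definability in every language, with no regularity assumption on $E$. Theorem~\ref{thm:count} replaces the lower bound $2^{\aleph_0}$ by an equality. If $\lambda$ formulas determine the $E$-class, then there are trivially at most $2^\lambda$ classes. We show that this bound is attained for the least such $\lambda$, provided it is infinite. In particular, every infinite Lascar group has cardinality of the form $2^\lambda$.

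One would like to go beyond the conjecture and embed $\EZ$ continuously by points, as in the Harrington--Kechris--Louveau theorem \cite{HKL}. (In the countable case this is possible for analytic $E$, by \cite{KR20} and \cite[Theorem 3.4.5]{BK}.) We prove that it can be done whenever the language, the tuple and the model are smaller than the pseudo-intersection number $\pp$, and that it cannot be done for a certain $F_\sigma$ relation in a language of size $2^{\aleph_0}$. Under Martin's axiom $\pp=2^{\aleph_0}$, so the two results meet. We do not determine the threshold when $\pp<2^{\aleph_0}$.

Our starting point is the compact group constructed in \cite{KPR} by topological dynamics, and the way it is linked there to type spaces (Fact~\ref{fct:KPR}). We use it as a black box. What we add is an analysis of cosets of meager subgroups in non-metrizable compact groups, and the means to carry the Baire property, disjointness and weight across that link.

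The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and recalls the conjecture. Section~\ref{sec:top} contains the results on compact spaces and groups. In Section~\ref{sec:embedding} we embed $\EZ$ and show the limits of such embeddings. Section~\ref{sec:count} deals with smoothness and the number of classes. Section~\ref{sec:trichotomy} collects the results into the trichotomy and gives its variant for definable groups.

\section{Preliminaries}\label{sec:prelim}

In references to \cite{KPR} we use the numbering in which the preliminaries of that paper are its Section 1.

\subsection{Topology}\label{ssec:topology}

Compact spaces and groups are Hausdorff, and $w(S)$ is the weight of $S$. A subset of a compact space is \emph{analytic} if it is obtained from closed sets by the Souslin operation. Analytic sets are closed under finite intersections, and under images and preimages by continuous maps between compact spaces \cite[Remark 1.44]{KPR}. They are $K$-analytic, and hence Lindel\"of. The next notion goes back to \cite{FMW}.

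\begin{dfn}
A subset $A$ of a compact space $S$ is \emph{universally Baire} if $g^{-1}[A]$ has the Baire property in $L$ for every compact $L$ and every continuous $g\colon L\to S$.
\end{dfn}

In any space, the sets with the Baire property form a $\sigma$-algebra closed under the Souslin operation \cite[29.14]{Ke}. So the same holds for universally Baire sets, and they include all Borel and all analytic sets. They are clearly preserved by continuous preimages, in particular by restriction to closed subspaces.

Let $G$ be a compact group. We write $\cN(G)$ for the family of closed normal subgroups $N$ with $G/N$ metrizable. It is closed under countable intersections, and by the Peter--Weyl theorem every neighborhood of $1$ contains a member of it. Continuous epimorphisms of compact groups are open, so preimages of nowhere dense sets under them are nowhere dense. For $H\leq G$, the relation $gH=g'H$ is denoted by $E_H$, and
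\[
\lambda(G,H):=\min\{w(G/N)+\aleph_0\mid N\trianglelefteq G\text{ closed},\ N\subseteq H\}.
\]

\begin{fct}[Pettis, see {\cite[9.9]{Ke}}]\label{fct:pettis}
A subgroup of a compact group which has the Baire property is open or meager. In particular, a universally Baire subgroup which is not closed is meager in its closure.
\end{fct}

We need two properties of the cardinal $\pp$, which satisfies $\aleph_1\leq\pp\leq 2^{\aleph_0}$.

\begin{fct}[\cite{Be}; see also {\cite[Sections 6 and 7]{Bl}}]\label{fct:p}
In a $\sigma$-centered partial order, any family of fewer than $\pp$ dense sets is met by a filter. A union of fewer than $\pp$ meager subsets of $2^\omega$ is meager.
\end{fct}

\subsection{Model theory}\label{ssec:model}

Throughout, $T$ is a complete theory in a language of any size, $|T|\geq\aleph_0$ is the number of its formulas, and $\C$ is a monster model. Models $M$ are small elementary submodels of $\C$. We fix $p(x)\in S(\emptyset)$, where $x$ is a small tuple of variables, put $X:=p(\C)$, and let $E$ be a bounded, invariant equivalence relation on $X$.

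The finest such relation is Lascar equivalence $E_L$. It holds of $b,c$ if and only if the Lascar distance $d_L(b,c)$ is finite, and each condition $d_L\leq n$ is type-definable. Tuples with the same type over a model are $E_L$-related. For $Y\subseteq X$ put $Y_M:=\{\tp(b/M)\mid b\in Y\}$. Then $E$ induces an equivalence relation $E^M$ on the compact space $X_M$, with $X_M/E^M=X/E$. An $E$-saturated set $Y$ is type-definable (with parameters) if and only if $Y_M$ is closed. The relation $E$ is type-definable as soon as one of its classes is \cite[Remark 1.11]{KPR}. The setwise stabilizer of $Y$ is denoted by $\aut(\C/\{Y\})$.

We call $E$ \emph{$F_\sigma$, Borel, analytic} or \emph{universally Baire} if $\{\tp(bc/\emptyset)\mid b\mathrel Ec\}$ is such a subset of its type space. Borel relations need not be analytic. For instance, take $\aleph_1$ independent equivalence relations with two classes each, and let $E$ say that the number of them which fail is finite and even. The corresponding subgroup of $2^{\omega_1}$ is Borel but not Lindel\"of.

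The Lascar group $\gal_L(T)$ acts transitively on $X/E$. In its usual topology, which need not be Hausdorff, the stabilizer of a type-definable $E_L$-saturated set is closed \cite[Lemma 1.17]{KPR}. The closure of the identity is denoted by $\gal_0(T)$.

\begin{fct}[\cite{KPR}]\label{fct:KPR}
Let $a\in X$. There are a compact group $G$, a continuous epimorphism $f\colon G\to\gal_L(T)$, a compact space $K$, a continuous surjection $j\colon K\to G$, and for each model $M$ a continuous map $r_M\colon K\to X_M$, such that:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item for $k\in K$, the realizations of $r_M(k)$ lie in the class $f(j(k))\cdot[a]_{E_L}$;
\item the stabilizer $H\leq G$ of $[a]_E$ is closed if and only if $E$ is type-definable.
\end{enumerate}
\end{fct}

In the notation of \cite{KPR}, $G=u\mathcal M/H(u\mathcal M)$, $f$ is the map $\bar f$ of Theorem 2.7, and $K=\operatorname{cl}(u\mathcal M)$. Our $j$ and $r_M$ are the maps $j_{\operatorname{cl}}$ and $r_{\operatorname{cl}}$, the first being continuous by Lemma 3.1. Item (i) is the second commutative square in the proof of Proposition 5.12, applied to $E_L$. Item (ii) follows from Corollary 2.14.

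Once $a$ is chosen, $G,H,K,j,r_M$ have this meaning in Sections~\ref{sec:embedding} and~\ref{sec:count}. By (i),
\begin{equation}\label{eq:link}
r_M(k)\mathrel{E^M}r_M(k')\iff j(k)H=j(k')H.
\end{equation}

\subsection{Set-valued embeddings}

As usual, $\EZ$ is eventual equality on $2^\omega$.

\begin{dfn}
Let $F$ and $R$ be equivalence relations on compact spaces $Z$ and $S$, and let $S'\subseteq S$. A \emph{set-valued embedding} of $F$ into $R\restr_{S'}$ is a map $\psi\colon Z\to\mathcal P(S')$ such that:
\begin{enumerate}[label=(E\arabic*),nosep]
\item each $\psi(z)$ is nonempty, and the graph $\{(z,s)\mid s\in\psi(z)\}$ is closed in $Z\times S$;
\item if $z\mathrel Fz'$, then $\psi(z)$ and $\psi(z')$ meet the same $R$-classes;
\item if $z\neq z'$, then $\psi(z)\cap\psi(z')=\emptyset$;
\item if $z,z'$ are not $F$-related, then no $R$-class meets both $\psi(z)$ and $\psi(z')$.
\end{enumerate}
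If there is one, we write $F\sqsubseteq R\restr_{S'}$. We call $\psi$ \emph{single-valued} if all its values are singletons. It is then just a continuous, injective reduction.
\end{dfn}

The \emph{sub-Vietoris topology} on $\mathcal P(S)$, introduced in \cite{KR16}, is generated by the sets $\{A\mid A\cap C=\emptyset\}$ with $C$ closed.

\begin{rem}\label{rem:embedding}
A set-valued embedding $\psi$ has closed values and is a homeomorphic embedding for the sub-Vietoris topology. If $F=\EZ$, then no $R$-class which meets a value of $\psi$ is closed.
\end{rem}

\begin{proof}
For closed $C\subseteq S$, the set $\psi^-[C]:=\{z\mid\psi(z)\cap C\ne\emptyset\}$ is closed by (E1). So $\psi$ is continuous. If $Z_0\subseteq Z$ is closed, so is $C:=\bigcup_{z\in Z_0}\psi(z)$, and $\psi^-[C]=Z_0$ by (E3). So $\psi$ is a homeomorphism onto its image. Finally, if $C$ is an $R$-class meeting a value, then $\psi^-[C]$ is an $F$-class by (E2) and (E4), and no $\EZ$-class is closed.
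\end{proof}

In these terms, the conjecture reads as follows.

\begin{conj}[Conjecture 5.9 in \cite{KPR}]\label{conj}
Let $E$ be analytic and not type-definable, and let $Y\subseteq X$ be nonempty, type-definable and $E$-saturated. Then for some model $M$ there is a sub-Vietoris homeomorphic embedding $\psi\colon2^\omega\to\mathcal P(Y_M)$ with nonempty closed values which satisfies \textup{(E2)--(E4)} for $\EZ$ and $E^M$.
\end{conj}

(In \cite{KPR}, $E$ is assumed to arise from type-definable sets by the Souslin operation. By Proposition 3.5 there, this is the same as being analytic.)

\section{Topological lemmas}\label{sec:top}

\subsection{Technical lemmas}

The first two lemmas move information along continuous surjections. The first is a standard use of irreducible maps; for the analogous statement about Borel sets see \cite{HS}.

\begin{lem}\label{lem:uB}
Let $\pi\colon K\to S$ be a continuous surjection of compact spaces and $A\subseteq S$. If $\pi^{-1}[A]$ is universally Baire, so is $A$.
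\end{lem}

\begin{proof}
Let $L$ be compact, $g\colon L\to S$ continuous, and $B:=g^{-1}[A]$. The compact set $\{(k,l)\mid\pi(k)=g(l)\}$ projects onto $L$. By Zorn's lemma it has a minimal closed subset $P$ which does so. Let $\rho\colon P\to L$ be the projection.

Suppose that $C\subseteq P$ is closed and $\rho[C]$ contains a nonempty open set $U$. Then $C\cup(P\setminus\rho^{-1}[U])$ projects onto $L$, so $\rho^{-1}[U]\subseteq C$ by minimality. Hence $\rho$ maps closed nowhere dense sets to nowhere dense sets, and meager sets to meager sets.

The set $\rho^{-1}[B]$ is the preimage of $\pi^{-1}[A]$ under the other projection. So it equals $C\mathbin\triangle N$ with $C$ closed and $N$ meager in $P$. Then $B\mathbin\triangle\rho[C]\subseteq\rho[N]$, and $B$ has the Baire property.
\end{proof}

\begin{lem}\label{lem:weight}
Let $\alpha\colon K\to S$ and $\beta\colon K\to L$ be continuous maps of compact spaces, with $\alpha$ onto and $w(L)\leq\mu$, where $\mu$ is infinite. Let $R$ be an equivalence relation on $S$ such that $\beta(k)=\beta(k')$ implies $\alpha(k)\mathrel R\alpha(k')$. Then $R$ contains an intersection of at most $\mu$ open neighborhoods of the diagonal of $S$.
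\end{lem}

\begin{proof}
The set $C:=\{(\beta(l),\beta(l'))\mid l,l'\in K,\ \alpha(l)=\alpha(l')\}$ is closed in $L^2$. So $C=\bigcap_{i<\mu}W_i$ with $W_i$ open. Put
\[
U_i:=S^2\setminus\{(\alpha(k),\alpha(k'))\mid(\beta(k),\beta(k'))\notin W_i\}.
\]
This is an open neighborhood of the diagonal. If $(\alpha(k),\alpha(k'))$ lies in every $U_i$, then $(\beta(k),\beta(k'))\in C$. Taking $l,l'$ which witness this, we get $\alpha(k)\mathrel R\alpha(l)=\alpha(l')\mathrel R\alpha(k')$.
\end{proof}

The next two lemmas are folklore.

\begin{lem}\label{lem:meager}
If $F_n$, $n<\omega$, are closed nowhere dense subsets of a compact group $G$, then for some $N\in\cN(G)$ their images in $G/N$ are nowhere dense. So every meager subset of $G$ has meager image in some metrizable quotient.
\end{lem}

\begin{proof}
The open sets $U$ with $U=UN$ for some $N\in\cN(G)$ form a base. For each $n$, take a maximal disjoint family of nonempty such sets which miss $F_n$. It is countable, because nonempty open sets have positive Haar measure. Its union $U_n$ is dense. Intersecting countably many subgroups, we get $N\in\cN(G)$ with $U_nN=U_n$ for all $n$. The image of $U_n$ in $G/N$ is open, dense, and disjoint from the image of $F_n$.
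\end{proof}

\begin{lem}\label{lem:lift}
Let $N$ be a closed normal subgroup of a compact group $G$, and $Z$ a zero-dimensional compact space. Every continuous $e\colon Z\to G/N$ lifts to a continuous map $Z\to G$.
\end{lem}

\begin{proof}
Consider the pairs $(N',e')$, where $N'\leq N$ is closed and normal in $G$ and $e'\colon Z\to G/N'$ is a continuous lift of $e$, ordered by further lifting. For a chain of subgroups, $G/\bigcap_iN_i$ is the inverse limit of the groups $G/N_i$. So Zorn's lemma gives a pair $(N',e')$ which cannot be lifted further.

Suppose $N'\neq\{1\}$. Take a continuous finite-dimensional representation of $G$ which is nontrivial on $N'$, and let $N''$ be the intersection of $N'$ with its kernel. The compact Lie group $N'/N''$ acts freely on $G/N''$. By Gleason's theorem \cite{Gl}, the orbit map $G/N''\to G/N'$ of such an action has continuous local sections. Partition $Z$ into finitely many clopen sets, each mapped by $e'$ into the domain of a local section. This lifts $e'$ to $G/N''$, a contradiction.
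\end{proof}

\subsection{Glimm--Effros-style lemma}

The construction below is the classical one (see \cite[Theorem 3.4.5]{BK}), with closed sets in place of points as in \cite{KMS,KM}. For $F_\sigma$ subgroups, compare \cite[Section 5]{KPR}. The point here is that the nowhere dense sets used need not lie inside $H$, and that one of them can absorb a prescribed compact set $D$. The latter will give disjointness over every model.

\begin{prop}\label{prop:E0}
Let $H$ be a dense, meager subgroup of a compact group $G$. Let $D\subseteq H$ be compact, and let $O\supseteq H$ be a $G_\delta$ set. Then there is a set-valued embedding $\varphi$ of $\EZ$ into $E_H\restr_O$ such that
\begin{equation}\label{eq:D}
\varphi(\eta)^{-1}\varphi(\eta')\cap D=\emptyset\quad\text{whenever }\eta\neq\eta'.
\end{equation}
If $w(G)<\pp$, then $\varphi$ can be chosen single-valued.
\end{prop}

\begin{proof}
Cover $H$ by closed, nowhere dense, symmetric sets $F_0\subseteq F_1\subseteq\cdots$. The set $D\cup\{1\}$ is closed and meager, hence nowhere dense, so we may assume that it lies in $F_0$. Write $O=\bigcap_nO_n$ with $O_n$ open.

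For $\bar h=(h_0,\dots,h_{n-1})\in H^n$ and $s\in2^m$ with $m\le n$, put $w_s:=h_{m-1}^{s(m-1)}\cdots h_0^{s(0)}$. A \emph{condition} of length $n$ is a pair $(\bar h,V)$, where $\bar h\in H^n$ and $V$ is a closed neighborhood of $1$, such that for all $s,t\in2^n$ and $k<n$:
\begin{enumerate}[label=(\alph*),nosep]
\item if $s(k)\neq t(k)$, then $(Vw_s)^{-1}Vw_t\cap F_k=\emptyset$;
\item $Vw_s\subseteq O_k$.
\end{enumerate}
For example, $(\emptyset,G)$ is a condition. A condition $(\bar h',V')$ of length $n'$ \emph{extends} $(\bar h,V)$ if $\bar h$ is an initial segment of $\bar h'$ and $V'w_s\subseteq Vw_{s\restr n}$ for all $s\in2^{n'}$. This is a partial order, and shrinking $V$ gives an extension.

Every condition $(\bar h,V)$ of length $n$ has an extension of length $n+1$. Indeed, by density we can choose $h_n\in H$ in the interior of $V$ and outside the nowhere dense set $\bigcup_{s,t\in2^n}w_sF_nw_t^{-1}$. Then $w_s^{-1}h_nw_t\notin F_n$ for $s,t\in2^n$, and $w_u\in H\subseteq O_n$ for $u\in2^{n+1}$. So a small enough closed neighborhood $V'$ of $1$ satisfies
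\[
V'\cup V'h_n\subseteq V,\qquad(V'w_s)^{-1}V'h_nw_t\cap F_n=\emptyset,\qquad V'w_u\subseteq O_n
\]
for all such $s,t,u$. The first inclusion gives $V'w_u\subseteq Vw_{u\restr n}$, and hence (a) and (b) for $k<n$. The other two properties, with the symmetry of $F_n$, give (a) and (b) for $k=n$.

Thus there is a directed set $\mathcal G$ of conditions of unbounded lengths. For any such $\mathcal G$, define
\[
\varphi(\eta):=\bigcap\{Vw_{\eta\restr n}\mid(\bar h,V)\in\mathcal G\text{ has length }n,\ n<\omega\}.
\]
The graph of $\varphi$ is an intersection of closed sets. The values are nonempty by compactness, and lie in $O$ by (b). By (a), $\eta(k)\neq\eta'(k)$ implies $\varphi(\eta)^{-1}\varphi(\eta')\cap F_k=\emptyset$. This gives (E3), (E4) and \eqref{eq:D}. If $\eta$ and $\eta'$ agree from $m$ on, then $h:=w_{\eta\restr n}^{-1}w_{\eta'\restr n}\in H$ does not depend on $n\geq m$. By directedness, the conditions of length at least $m$ suffice to define $\varphi$. So $\varphi(\eta)h=\varphi(\eta')$, which gives (E2).

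Now assume $w(G)<\pp$. Take $N\in\cN(G)$ given by Lemma~\ref{lem:meager} for the sets $F_n$, and a countable subgroup $\Gamma\leq H$ with dense image in $G/N$. Its closure $G'$ maps onto $G/N$, so each $F_n\cap G'$ is nowhere dense in $G'$. Hence we can run the construction inside $G'$, with all $h_i$ in $\Gamma$. There are now countably many sequences $\bar h$, and finitely many conditions with the same $\bar h$ have a common extension. So the order is $\sigma$-centered. By Fact~\ref{fct:p}, we can choose $\mathcal G$ so that, in addition, for every $U$ from a fixed base of size less than $\pp$ at $1$, it contains a condition with $V\subseteq U$. Then $\varphi(\eta)\varphi(\eta)^{-1}\subseteq UU^{-1}$ for all these $U$, so $\varphi(\eta)$ is a singleton.
\end{proof}

\subsection{The index of a subgroup}

An infinite compact group $G$ has cardinality $2^{w(G)}$. We extend this classical theorem to quotients by non-closed subgroups, using the familiar method of resolving $G$ into a transfinite tower with metrizable steps.

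\begin{prop}\label{prop:cube}
Let $H$ be a universally Baire subgroup of a compact group $G$ which is not open, and let $\lambda:=\lambda(G,H)$. Then there is a continuous $e\colon2^\lambda\to G$ which sends distinct points into distinct left cosets of $H$. Moreover, $[G:H]=2^\lambda$.
\end{prop}

\begin{proof}
A compact space of weight at most $\lambda$ has at most $2^\lambda$ points, so $[G:H]\leq2^\lambda$. It remains to find $e$.

Suppose $\lambda=\aleph_0$. By Fact~\ref{fct:pettis} and Lemma~\ref{lem:meager}, the image $H'$ of $H$ in some metrizable quotient $G/N$ is meager. As $(g,g')\mapsto g^{-1}g'$ is continuous and open, $E_{H'}$ is meager in $(G/N)^2$. Mycielski's theorem \cite[19.1]{Ke} gives a Cantor set of pairwise $E_{H'}$-inequivalent points. Lift it by Lemma~\ref{lem:lift}.

Suppose $\lambda>\aleph_0$. For $\alpha\leq\lambda$ we construct decreasing closed normal subgroups $N_\alpha$ of $G$ with $w(G/N_\alpha)\leq|\alpha|+\aleph_0$, and continuous maps $e_\alpha\colon2^\alpha\to G/N_\alpha$, such that $e_\beta(\eta)$ projects to $e_\alpha(\eta\restr\alpha)$ for $\alpha<\beta$. Start with $N_0=G$. At limit stages, intersect the subgroups and take the inverse limit of the maps.

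Let $N_\alpha$ and $e_\alpha$ be given, where $\alpha<\lambda$. If $H\cap N_\alpha$ were open in $N_\alpha$, it would contain $N_\alpha\cap N$ for some $N\in\cN(G)$. But $w(G/(N_\alpha\cap N))\leq|\alpha|+\aleph_0<\lambda$, contrary to the definition of $\lambda$. So $H\cap N_\alpha$ is meager in $N_\alpha$, by Fact~\ref{fct:pettis}. Lemma~\ref{lem:meager}, applied in $N_\alpha$, gives $N'\in\cN(N_\alpha)$ and $g_\alpha\in N_\alpha$ with $g_\alpha N'\cap H=\emptyset$. As $N'$ is $G_\delta$ in $N_\alpha$, it contains $N_{\alpha+1}:=N_\alpha\cap N$ for some $N\in\cN(G)$. Thus
\[
g_\alpha N_{\alpha+1}\cap H=\emptyset.
\]
By Lemma~\ref{lem:lift}, $e_\alpha$ has a continuous lift $e'\colon2^\alpha\to G$. For $i\in\{0,1\}$ put $e_{\alpha+1}(\eta^\frown i):=e'(\eta)g_\alpha^iN_{\alpha+1}$.

Finally, let $e\colon2^\lambda\to G$ be a continuous lift of $e_\lambda$. If $\eta$ and $\eta'$ first differ at $\alpha$, with $\eta(\alpha)=0$, then $e(\eta)^{-1}e(\eta')$ lies in $g_\alpha N_{\alpha+1}$, and so not in $H$.
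\end{proof}

\section{Application to embeddings of \texorpdfstring{$\EZ$}{E0}}\label{sec:embedding}

\subsection{The embedding theorem}

\begin{thm}\label{thm:embedding}
Let $T$ be any complete theory and $X=p(\C)$, where $p(x)\in S(\emptyset)$. Suppose that:
\begin{itemize}[nosep]
\item $E$ is a bounded, invariant, universally Baire equivalence relation on $X$;
\item $Y\subseteq X$ is nonempty and $E$-saturated, and for some model $M_0$ the set $Y_{M_0}$ is the intersection of a closed set with a $G_\delta$ set (e.g.\ $Y$ is type-definable);
\item $M$ is any small model.
\end{itemize}
Then either $E$ is type-definable or $\EZ\sqsubseteq E^M\restr_{Y_M}$, but not both. In the second case, if $|T|+|x|+|M|<\pp$, then the embedding can be chosen single-valued.
\end{thm}

By Remark~\ref{rem:embedding}, we get at once:

\begin{cor}
Conjecture~\ref{conj} holds, with ``for some model'' replaced by ``for every small model''. It also holds for Borel relations.
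\end{cor}

Some regularity of $E$ is needed, because there are invariant relations with two classes which are not type-definable \cite[Example 4.7]{KR16}.

For the proof we need to pass between $G$ and $X_M$. The formula for $\psi$ in item (ii) below comes from the proof of \cite[Proposition 5.12]{KPR}. We say that a set $\Delta$ of formulas in $x$, with parameters, \emph{determines $E$ on $Y$} if any two elements of $Y$ which satisfy the same formulas from $\Delta$ are $E$-related.

\begin{lem}\label{lem:transfer}
Fix $a\in X$ and use the notation of Fact~\ref{fct:KPR}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E$ is universally Baire, so is $H$.
\item The set $D_M:=\{j(k)^{-1}j(k')\mid r_M(k)=r_M(k')\}$ is a compact subset of $H$. Let $\varphi$ be a set-valued embedding of some relation $F$ into $E_H$ which satisfies \eqref{eq:D} with $D=D_M$. Then
\[
\psi(\eta):=r_M\bigl[j^{-1}[\varphi(\eta)]\bigr]
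\]
is a set-valued embedding of $F$ into $E^M$. The classes which meet $\psi(\eta)$ correspond to the classes $g\cdot[a]_E$ with $g\in\varphi(\eta)$.
\item Let $G'\leq G$ be closed. If $\Delta$ determines $E$ on $\bigcup_{g\in G'}g\cdot[a]_E$, then $\lambda(G',H\cap G')\leq|\Delta|+\aleph_0$. In particular, $\lambda(G',H\cap G')\leq|T|+|x|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $M$ containing $a$. The map $\tp(b/M)\mapsto\tp(ab/\emptyset)$ is continuous, so $([a]_E)_M$ is universally Baire. Hence so is $j^{-1}[H]=r_M^{-1}[([a]_E)_M]$. Apply Lemma~\ref{lem:uB}.

(ii) The set $D_M$ is a continuous image of a closed subset of $K^2$, and it lies in $H$ by \eqref{eq:link}. The graph of $\psi$ is a continuous image of the compact set $\{(\eta,k)\mid j(k)\in\varphi(\eta)\}$. Since $j$ is onto, we get (E1) and the last assertion, which in turn gives (E2) and (E4). A common point of $\psi(\eta)$ and $\psi(\eta')$ would give an element of $\varphi(\eta)^{-1}\varphi(\eta')\cap D_M$. So (E3) holds.

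(iii) First let $\Delta$ be small, and let $M$ contain its parameters. Put $\mu:=|\Delta|+\aleph_0$. For $k\in j^{-1}[G']$, let $\beta(k)\in2^\Delta$ record which formulas of $\Delta$ belong to $r_M(k)$. By \eqref{eq:link}, Lemma~\ref{lem:weight} applies to $\beta$, the map $j\colon j^{-1}[G']\to G'$, and the relation $E_{H\cap G'}$. Taking sections at $1$, we see that $H$ contains an intersection of at most $\mu$ neighborhoods of $1$ in $G'$. Each of them contains a member of $\cN(G')$. The intersection $N$ of these subgroups lies in $H$, and $w(G'/N)\leq\mu$. Taking for $\Delta$ all formulas over a model of size at most $|T|$ gives the bound $|T|+|x|$. This bound also covers the case where $\Delta$ is not small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
If $E$ is type-definable, then the classes of $E^M$ are closed, and there is no embedding by Remark~\ref{rem:embedding}. Assume that $E$ is not type-definable, and choose $a\in Y$. Then $H$ is universally Baire and not closed. By Fact~\ref{fct:pettis}, it is meager in its closure $G_0$.

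Write $Y_{M_0}=C\cap\bigcap_nU_n$, with $C$ closed and $U_n$ open in $X_{M_0}$. The sets
\[
O_n:=\{g\in G_0\mid r_{M_0}[j^{-1}(g)]\subseteq U_n\}
\]
are open in $G_0$ and contain $H$. Put $O:=\bigcap_nO_n$. The set $j[r_{M_0}^{-1}[C]]$ is closed and contains $H$, so it contains $G_0$. Hence for each $g\in O$ there is $k\in j^{-1}(g)$ with $r_{M_0}(k)\in Y_{M_0}$. As $Y$ is $E$-saturated, $g\cdot[a]_E\subseteq Y$ for all $g\in O$.

Apply Proposition~\ref{prop:E0} to $G_0$, $H$, $D_M$ and $O$, and then apply Lemma~\ref{lem:transfer}(ii). The result is a set-valued embedding of $\EZ$ into $E^M\restr_{Y_M}$.

Now suppose that $\kappa:=|T|+|x|+|M|<\pp$.

\medskip\noindent\textbf{Claim.} \emph{There is a set-valued embedding $\psi$ of $\EZ$ into $E^M\restr_{Y_M}$ each of whose values lies in a single class.}

\smallskip\noindent\emph{Proof of Claim.} By Lemma~\ref{lem:transfer}(iii), there is a closed $N\trianglelefteq G_0$ with $N\subseteq H$ and $w(G_0/N)\leq\kappa$. The subgroup $H/N$ of $G_0/N$ is dense and proper. It is universally Baire by Lemma~\ref{lem:uB}, and therefore meager. It contains the image of $D_M$, and is contained in the $G_\delta$ set $\bigcap_n\{gN\mid gN\subseteq O_n\}$. Proposition~\ref{prop:E0} gives a single-valued embedding for these data. Regard its values as cosets of $N$ in $G_0$, and apply Lemma~\ref{lem:transfer}(ii). Since $N\subseteq H$, this proves the claim.

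\medskip
Let $P$ be a minimal closed subset of the graph of $\psi$ which projects onto $2^\omega$. For clopen $U\subseteq X_M$, let $A_U$ be the closed set of those $\eta$ for which the section $P_\eta$ meets both $U$ and its complement. If $A_U$ contained a nonempty open set $W$, then $P\setminus(W\times U)$ would contradict minimality. So $A_U$ is nowhere dense. There are at most $\kappa$ sets $U$, so by Fact~\ref{fct:p} some dense $G_\delta$ set $B\subseteq2^\omega$ misses every $A_U$.

For $\eta\in B$, the section $P_\eta$ is a singleton $\{s(\eta)\}$. The map $s\colon B\to X_M$ has closed graph and $X_M$ is compact, so $s$ is continuous. By the claim, it is an injective reduction of $\EZ\restr_B$ to $E^M\restr_{Y_M}$.

It remains to embed $\EZ$ into $\EZ\restr_B$, which is standard. View $2^\omega$ as a group, so that $\EZ$ is the coset relation of a countable dense subgroup $\Gamma$. By the Baire category theorem, $\xi+\Gamma\subseteq B$ for some $\xi$. Proposition~\ref{prop:E0} gives a continuous, injective reduction $\theta$ of $\EZ$ to $\EZ\restr_{B-\xi}$. The required map is $\eta\mapsto s(\theta(\eta)+\xi)$.
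\end{proof}

\subsection{Limits of the theorem}

For languages of size $2^{\aleph_0}$, the conclusion of Theorem~\ref{thm:embedding} cannot be improved in either of the two natural ways. Each of the two items below rules out a single-valued embedding.

\begin{prop}\label{prop:example}
There are a theory $T$ of size $2^{\aleph_0}$ with a unique $1$-type, and a bounded, invariant $F_\sigma$ equivalence relation $E$ on $\C$ which is not type-definable, such that for every model $M$ and every set-valued embedding $\psi$ of $\EZ$ into $E^M$:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item some value of $\psi$ meets more than one class;
\item $\psi$ is not continuous for the Vietoris topology.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ be a countably infinite vector space over $\mathbb F_2$, and $V^*$ its dual. By evaluation, $V$ is a subgroup of the compact group $L:=\mathbb F_2^{V^*}$. A sequence of distinct elements of $V$ has a linearly independent subsequence, on which some functional alternates. So it does not converge in $L$. Consequently:
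\begin{equation}\label{eq:finite}
\text{a compact metrizable subset of $L$ meets each coset of $V$ in a finite set.}
\end{equation}

Let $M_0$ be the structure on $V$ with the relations $R_A(u,v)\iff v-u\in A$, for all $A\subseteq V$, and let $T$ be its theory. Translations are automorphisms, so there is a unique $1$-type. Also $M_0\subseteq\dcl(0)$. Every subset of $V$ is definable over $0$, so $S_1(M_0)$ is the Stone--\v Cech compactification $\beta V$.

For $b,c\in\C$, let $\delta(b,c)\in L$ have $\chi$-coordinate $0$ exactly when $R_{\ker\chi}(b,c)$ holds. The identity $\delta(b,d)=\delta(b,c)+\delta(c,d)$ is first order in each coordinate, so it holds in $\C$. Let $b\mathrel Ec$ mean that $\delta(b,c)\in V$. This is a bounded, invariant $F_\sigma$ equivalence relation. For $b\in M$, the map $\delta_b\colon\tp(c/M)\mapsto\delta(b,c)$ is a continuous reduction of $E^M$ to $E_V$. The class of $0$ is dense in $\beta V$. If it were closed, then $V=\delta_0[\beta V]$ would be compact and countable, hence metrizable, contrary to \eqref{eq:finite}. So $E$ is not type-definable.

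(a) Suppose that each value lies in one class. Fix $b\in M$. The set $P:=\{(\eta,\delta_b(q))\mid q\in\psi(\eta)\}$ is compact, and each section $P_\eta$ lies in one coset of $V$. Let $\pi\colon L\to2^\omega$ be the projection to countably many coordinates which separate the points of $V$. Then $(\eta,g)\mapsto(\eta,\pi(g))$ is injective on $P$. So $P$ is metrizable, and so is its projection to $L$. By \eqref{eq:finite}, this projection meets the coset containing $P_{\bar0}$ in a finite set $A$. Then $\{\eta\mid P_\eta\cap A\neq\emptyset\}$ is closed. But it is the $\EZ$-class of $\bar0$, a contradiction.

(b) Applying an automorphism, we may assume that $0\in M$, so $M_0\subseteq M$. Let $C_\eta\subseteq\beta V$ be the image of $\psi(\eta)$ under restriction. These nonempty closed sets are disjoint for $\EZ$-inequivalent indices. If $\psi$ is Vietoris continuous, so is $\eta\mapsto C_\eta$.

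Choose $\eta_n\to\eta$ with $\eta,\eta_0,\eta_1,\dots$ pairwise inequivalent. For each $n$, the set $C_\eta\cup\bigcup_{m\neq n}C_{\eta_m}$ is closed by (E1), and it misses $C_{\eta_n}$. So there are pairwise disjoint clopen sets $U_n\supseteq C_{\eta_n}$. As $\beta V$ is extremally disconnected, the closure $U$ of $\bigcup_nU_{2n}$ is clopen. It contains $C_{\eta_n}$ for even $n$, and misses $C_{\eta_n}$ for odd $n$. Vietoris continuity would give both $C_\eta\subseteq U$ and $C_\eta\cap U=\emptyset$, which is impossible.
\end{proof}

\section{Application to smoothness and the number of classes}\label{sec:count}

In this section, $Y\subseteq X$ is nonempty, type-definable and $E$-saturated.

\subsection{Smoothness}

A map between Polish spaces is Borel if and only if its graph is analytic \cite[14.12]{Ke}. This suggests the following definition, in which the target has to be allowed to be non-metrizable.

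\begin{dfn}\label{dfn:smooth}
$E\restr_Y$ is \emph{smooth} if there are a model $M$, a compact space $Z$, and a map $t\colon Y_M\to Z$ with analytic graph, such that $q\mathrel{E^M}q'\iff t(q)=t(q')$.
\end{dfn}

In the countable case, a relation which is smooth in the usual sense is smooth in this one, with $Z=2^\omega$. So the next theorem contains \cite[Theorem 4.1]{KPR}, and shows that the two senses then agree.

\begin{thm}\label{thm:smooth}
For any theory $T$ and any bounded, invariant equivalence relation $E$ on $X$, the relation $E\restr_Y$ is smooth if and only if $E$ is type-definable.
\end{thm}

\begin{proof}
If $E$ is type-definable, then $E^M$ is closed, and we can take for $t$ the quotient map onto the compact space $Y_M/E^M$.

Conversely, let $M,Z,t$ witness smoothness, and suppose that $E$ is not type-definable. Choose $a\in Y$. The set $([a]_E)_M$ is a fiber of $t$, so it is analytic. Hence so is $H=j[r_M^{-1}[([a]_E)_M]]$. As $H$ is not closed, it is meager in its closure $G_0$.

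The set of $g$ with $g\cdot[a]_E\subseteq Y$ equals $j[r_M^{-1}[Y_M]]$. It is closed and contains $H$, so it contains $G_0$. By \eqref{eq:link}, the formula $\tau(j(k)):=t(r_M(k))$ therefore defines a map $\tau\colon G_0\to Z$, whose nonempty fibers are the left cosets of $H$. Its graph is a continuous image of a continuous preimage of the graph of $t$, so it is analytic.

For open $U\subseteq Z$, the set $\tau^{-1}[U]$ has analytic complement, and so has the Baire property. It is invariant under right translation by the dense subgroup $H$. Hence it is meager or comeager. Call $z\in Z$ \emph{heavy} if all its open neighborhoods have comeager preimages. Since $Z$ is Hausdorff, there is at most one heavy point. So the preimage $A$ of the set of heavy points is meager.

By Lemma~\ref{lem:meager}, there is a comeager set $B\subseteq G_0\setminus A$ which is the preimage of a $G_\delta$ subset of a metrizable quotient. Then $B$ is analytic. So $\tau[B]$ is analytic, and hence Lindel\"of. No point of $\tau[B]$ is heavy, so $\tau[B]$ is covered by countably many open sets with meager preimages. Thus $B$ is meager, a contradiction.
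\end{proof}

\begin{rem}
It would not be enough to require in Definition~\ref{dfn:smooth} that preimages of open sets be Borel. Assuming $\diamondsuit$, Ostaszewski \cite{Os} constructed a locally compact Hausdorff topology on $\omega_1$ in which every open set is countable or co-countable. Let $Z$ be its one-point compactification. A bijection $2^\omega/\EZ\to\omega_1$ then induces a Borel measurable reduction of $\EZ$ to equality on $Z$. Now take $\aleph_0$ independent equivalence relations with two classes each, and let $E$ say that almost all of them hold. Then $E$ is not type-definable, and $E^M$ reduces continuously to $\EZ$.
\end{rem}

\subsection{The number of classes}

\begin{thm}\label{thm:count}
Let $T$ be any theory and $E$ a bounded, invariant, universally Baire equivalence relation on $X$. Assume that $\aut(\C/\{Y\})$ acts transitively on $Y/E$. Then one of the following holds:
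\begin{enumerate}[label=\textup{(\Roman*)},nosep]
\item $E\restr_Y$ is relatively definable, and $Y/E$ is finite;
\item there is an infinite cardinal $\lambda\leq|T|+|x|$ such that $|Y/E|=2^\lambda$, and for every model $M$, equality on the Cantor cube $2^\lambda$ has a set-valued embedding into $E^M\restr_{Y_M}$.
\end{enumerate}
If $\aut(\C/\{Y\})$ acts transitively on $Y$ (e.g.\ $Y=X$, or $Y$ is a Kim--Pillay strong type), then in \textup{(II)} one can take for $\lambda$ the least size of a set of formulas which determines $E$ on $Y$.
\end{thm}

If $a$ enumerates a model of size at most $|T|$ and $p=\tp(a)$, then $\gal_L(T)$ is in bijection with $X/E_L$, and $\gal_0(T)$ with the set of $E_L$-classes in the Kim--Pillay strong type of $a$. So we get:

\begin{cor}
For every theory $T$, each of the groups $\gal_L(T)$ and $\gal_0(T)$ is finite or has cardinality $2^\lambda$ for some infinite $\lambda\leq|T|$.
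\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Choose $a\in Y$. Let $G_Y\leq G$ be the setwise stabilizer of $Y/E$. It is closed (see Subsection~\ref{ssec:model}). The subgroup $H_Y:=H\cap G_Y$ is universally Baire by Lemma~\ref{lem:transfer}(i). By transitivity, $g\mapsto g\cdot[a]_E$ induces a bijection $G_Y/H_Y\to Y/E$.

Suppose that $H_Y$ is open in $G_Y$. Then $Y/E$ is finite, so $E$ is type-definable by Theorem~\ref{thm:embedding}. The finitely many closed classes in $Y_M$ are then relatively clopen, which gives (I).

Otherwise, put $\lambda:=\lambda(G_Y,H_Y)$. By Lemma~\ref{lem:transfer}(iii), $\lambda\leq|T|+|x|$. Proposition~\ref{prop:cube} shows that $|Y/E|=2^\lambda$, and gives a single-valued embedding of equality on $2^\lambda$ into $E_H\restr_{G_Y}$. Since $D_M\subseteq H$, Lemma~\ref{lem:transfer}(ii) applies to it. This proves (II).

Assume in addition that $\aut(\C/\{Y\})$ is transitive on $Y$. A set $\Delta$ which determines $E$ on $Y$ is infinite, because $Y/E$ is. So $|\Delta|\geq\lambda$ by Lemma~\ref{lem:transfer}(iii). It remains to find such a set of size at most $\lambda$.

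Fix a model $M$ and a closed $N\trianglelefteq G_Y$ with $N\subseteq H$ and $w(G_Y/N)\leq\lambda$. For $n<\omega$, the set
\[
K_n:=\{(q,k)\in Y_M\times j^{-1}[G_Y]\mid d_L(b,c)\leq n\text{ for some }b\models q,\ c\models r_M(k)\}
\]
is compact. Let $S_n$ be its projection to $Y_M$. The sets $S_n$ increase, and they cover $Y_M$. Indeed, for $b\in Y$, transitivity gives $g\in G_Y$ with $f(g)\cdot[a]_{E_L}=[b]_{E_L}$. If $j(k)=g$, then the realizations of $r_M(k)$ are at finite Lascar distance from $b$, by Fact~\ref{fct:KPR}(i).

By \eqref{eq:link}, Lemma~\ref{lem:weight} applies to the projection $K_n\to S_n$, the map $(q,k)\mapsto j(k)N$, and the relation $E^M\restr_{S_n}$. So this relation contains an intersection of at most $\lambda$ open neighborhoods of the diagonal of $S_n$. For each such neighborhood $U$, cover $S_n$ by finitely many basic clopen sets $[\theta]$ with $([\theta]\cap S_n)^2\subseteq U$. Let $\Delta$ consist of all the formulas $\theta$ obtained, for all $n$ and $U$. Then $|\Delta|\leq\lambda$.

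Suppose that $b,b'\in Y$ agree on $\Delta$. Their types over $M$ lie in a common $S_n$, and the pair of these types belongs to each $U$ chosen for this $n$. Hence $b\mathrel Eb'$.
\end{proof}

\section{Trichotomy theorem}\label{sec:trichotomy}

We can now state the extension of \cite[Corollary 6.1]{KPR} to all languages and all small tuples.

\begin{cor}\label{cor:trichotomy}
Let $T$ be any complete theory and $p(x)\in S(\emptyset)$. Let $E$ be a bounded, invariant, universally Baire (e.g.\ Borel or analytic) equivalence relation on $p(\C)$. Let $Y\subseteq p(\C)$ be nonempty, type-definable and $E$-saturated, with $\aut(\C/\{Y\})$ transitive on $Y/E$. Then $E\restr_Y$ is of exactly one of the following three kinds:
\begin{enumerate}[nosep]
\item relatively definable and smooth, with finitely many classes;
\item type-definable and smooth but not relatively definable, with $2^\lambda$ classes;
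\item neither type-definable nor smooth, with $2^\lambda$ classes.
\end{enumerate}
Here $\lambda\leq|T|+|x|$ is infinite. If $\aut(\C/\{Y\})$ is transitive on $Y$, it can be taken to be the least number of formulas which determine $E$ on $Y$. For every small model $M$, the third case holds if and only if $\EZ\sqsubseteq E^M\restr_{Y_M}$.
\end{cor}

\begin{proof}
A bounded, relatively definable relation on $Y$ has finitely many classes by compactness, and $E\restr_Y$ is type-definable if and only if $E$ is. Now combine Theorems~\ref{thm:embedding}, \ref{thm:smooth} and~\ref{thm:count}.
\end{proof}

Every value $2^\lambda$ occurs in both (2) and (3). Take $\lambda$ independent equivalence relations with two classes each, and let $E$ say that all of them hold, or that all but finitely many do.

As in \cite{KPR}, there is a version for definable groups.

\begin{cor}
Let $A\leq B$ be subgroups of a $\emptyset$-definable group $\mathbb G$, in any theory $T$. Assume that $A$ is invariant, of bounded index in $\mathbb G$, and given by a universally Baire set of types over $\emptyset$, and that $B$ is type-definable. Then either $A$ is relatively definable and of finite index in $B$, or $[B:A]=2^\lambda$ for some infinite $\lambda\leq|T|$. Moreover, for every small model $M$, the subgroup $A$ fails to be type-definable if and only if $\EZ$ has a set-valued embedding into the relation induced on $B_M$ by the right cosets of $A$.
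\end{cor}

\begin{proof}
Add a sort $X$ which is a principal homogeneous space for $\mathbb G$, and fix $x_0\in X$. Let $E$ be the orbit relation of $A$ on $X$, and $Y:=B\cdot x_0$. We use \cite[Facts 1.36 and 1.38, Remark 1.39]{KPR}. The maps $h\cdot x_0\mapsto hg^{-1}\cdot x_0$, for $g\in\mathbb G$, are automorphisms. So $X$ is the set of realizations of a complete type, and the stabilizer of the type-definable set $Y$ is transitive on $Y$. For the model $M':=(M,\mathbb G(M)\cdot x_0)$, the map $g\mapsto g\cdot x_0$ induces a homeomorphism $B_M\to Y_{M'}$ which carries the coset relation to $E^{M'}$. Finally, $E\restr_Y$ is type-definable, or relatively definable, exactly when $A$ is so in $B$.

The relation $E$ is universally Baire, because the map sending $\tp(y,g\cdot y)$ to $\tp(g)$ is continuous. So Corollary~\ref{cor:trichotomy} applies.
\end{proof}

\end{document}
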